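\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,shuffle}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\hX}{\widehat{\mathbb X}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
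\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\ad}{ad}

\title{The sharp rate of universal approximation by signatures, truncated expected signatures and applications to generative modeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate in the universal approximation theorem for time-extended signatures. On the unit ball of $1/p$-H\"older paths, the worst-case error of approximating a Lipschitz functional by a linear functional of the signature truncated at level $N$ has exact order $(\log N/N)^{1/p}$, when paths are compared in $L^q$ with $p\le q<\infty$. The same order holds for c\`adl\`ag paths of $p$-variation at most one when $q=p>1$. For the uniform norm we determine the rate up to a factor $(\log N)^{1/(2p)}$.

The same rates describe how well the expected signature up to level $N$ determines a law in Wasserstein distance. They are attained by a generative model whose sampling probabilities are linear in the expected signature and whose samples are paths. We also show that every process sharing its expected signature up to level $N$ with an It\^o process with bounded coefficients lies within distance $N^{-1/2}$ of it, up to a logarithmic factor. This applies to all cubature formulas on Wiener space.
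\end{abstract}

\noindent\textbf{Keywords:} signature, universal approximation, Jackson theorem, expected signature, Wasserstein distance, generative modeling, cubature on Wiener space\\
\noindent\textbf{MSC (2020) Classification:} 60L10, 41A25, 41A65, 65C30

\tableofcontents

\section{Introduction}

Signature methods rest on two theorems. Continuous path functionals are uniform limits, on compact sets, of linear functionals of the time-extended signature \citep{LLN,CPS25}. Dually, the expected signature determines the law of a process under suitable conditions \citep{Faw,CL,CO}. Both enter the generative models of \citet{CPS26}. The first explains why entire sig-jump-diffusions form a general class, and the second why matching expected signatures identifies a law. In practice the signature is truncated at some level $N$, and neither theorem says how much is lost. For polynomials on an interval this question is answered by Jackson's theorem. We prove its analogue for signatures.

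Let $\cH_p$ be the unit ball of $1/p$-H\"older paths on $[0,1]$, and let $\cV_p$ be the set of c\`adl\`ag paths of $p$-variation at most one. The paper contains three main results.

\begin{itemize}
\item \textbf{The sharp rate of universal approximation.} Let $1\le p\le q<\infty$. Every functional on $\cH_p$ that is $1$-Lipschitz for the $L^q$-norm is uniformly within
\[
C\Big(\frac{\log N}{N}\Big)^{1/p}
\]
of a linear functional of the signature of level $N$ (Corollary~\ref{cor:jackson}). This order is optimal, including the logarithm (Theorem~\ref{th:lower}). Both statements also hold on $\cV_p$ for $q=p>1$.
\item \textbf{Optimal generative modeling from the expected signature.} The expected signature up to level $N$ determines a law on these sets up to a Wasserstein distance of exactly the same order. A sampler that is linear in the expected signature attains it (Theorem~\ref{th:gen}).
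\item \textbf{Sig-diffusions and cubature.} An arbitrary process with the same expected signature up to level $N$ as an It\^o process with bounded coefficients is within Wasserstein distance $C(\log N)^{3/2}N^{-1/2}$ of it. The power of $N$ is optimal (Theorem~\ref{th:ito}).
\end{itemize}

For the uniform norm on $\cH_p$ we obtain the lower bound $(\log N/N)^{1/p}$ and the upper bound $((\log N)^{3/2}/N)^{1/p}$. The exact power of the logarithm remains open in this case and in Theorem~\ref{th:ito}.

\paragraph{The sharp rate of universal approximation.}
A linear functional of level $N$ can sample a path at $k$ random times and apply a polynomial to the samples, provided that the times have a polynomial density and that $k$ and the two degrees add up to at most $N$. Ordered uniform times fluctuate by $k^{-1/2}$, which is too much. We construct a polynomial density of degree $O(N)$ under which about $N/\log N$ times each stay within $O(\log N/N)$ of a regular grid (Lemma~\ref{lem:clock}). We call it a \emph{polynomial clock}. It leads to a partition of unity on path space which consists of linear functionals of the signature and is localized at the optimal scale (Theorem~\ref{th:pou}).

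Counting dimensions gives only the lower bound $N^{-1/p}$. The logarithm appears because the signature has to resolve time at about $\log N$ scales at once. To prove this, we encode one bit in a time change of a fixed path. Changing the bit forces a change at a positive proportion of the scales, and reading it requires high frequencies at a positive proportion of the scales. Each of these two facts contributes a factor $\sqrt{\log N}$.

\paragraph{Generative modeling.}
The score-based models of \citet{BHS} and \citet{CPS26} generate truncated signatures, from which time series must then be reconstructed. The partition of unity gives a model without this step: it outputs one of finitely many fixed paths, with probabilities read off from the expected signature. No method based on the same information has a better worst-case rate. This is a statement about accuracy. Like the truncated signature itself, the model is of very large size.

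\paragraph{Related work.}
Qualitative results have advanced recently. \citet{CFL} prove density of signature functionals in $L^p$-spaces, and \citet{LLN26} and \citet{Zhao} prove determinacy for expected signatures with finite radius of convergence. \citet{KCF} relate convergence of expected signatures to weak convergence in their study of high-degree cubature. \citet{ABPR} give truncation rates for expansions in the Brownian signature. Our functionals are merely Lipschitz and need not admit an expansion. The closest earlier construction we know is that of \citet{CDNX}, who read the $N$-th level of the signature of a monotone path as the law of a random word. It is the analogue of Bernstein polynomials, with fluctuations of order $N^{-1/2}$. For the inversion of a single signature see also \citet{LX}.

In finite dimensions, Jackson theorems are due to \citet{NS} and \citet{Yud}, among others. The dual form for moment matching on an interval appears in \citet{KV}. Building a positive kernel from a function of small Dirichlet energy goes back to this literature. The norm of triangular truncation \citep{KP} is the source of the logarithm in our clock. We also borrow the binary tree mechanism of differential privacy \citep{DNPR,CSS}, and random and concatenated codes \citep{MS}.

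\paragraph{Organization of the paper.}
Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:upper} proves the upper bounds and Section~\ref{sec:lower} the lower bound. Section~\ref{sec:app} treats generative modeling, non-anticipative and rough path functionals, and cubature.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

Paths are c\`adl\`ag maps $x:[0,1]\to\R^d$ with $x_0=0$, and $\|\cdot\|_q$ is the norm of $L^q([0,1];\R^d)$. For $1\le p<\infty$ set
\begin{align*}
\cH_p&:=\{x: |x_t-x_s|\le|t-s|^{1/p}\text{ for all }s,t\},\\
\cV_p&:=\Big\{x:\sum_j|x_{t_j}-x_{t_{j-1}}|^p\le1\text{ for all partitions of }[0,1]\Big\}\supseteq\cH_p .
\end{align*}
For laws $\mu,\nu$ on paths, $\cW_q(\mu,\nu)$ is the infimum of $\E\|X-Y\|_q$ over all couplings. It is the Wasserstein distance of order one, and the index refers to the norm.

\begin{definition}
A pair $(\cK,q)$ is \emph{admissible} if either $\cK=\cH_p$ and $p\le q\le\infty$, or $\cK=\cV_p$ and $q=p>1$. For $N\ge2$ we then set
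\[
\delta_N:=\frac{\log N}{N}\quad\text{if }q<\infty,\qquad \delta_N:=\frac{(\log N)^{3/2}}{N}\quad\text{if }q=\infty .
\]
\end{definition}

For an admissible pair, $\cK$ has diameter at most $2$ and is totally bounded in $L^q$. Indeed, every $x\in\cK$ is within $K^{-1/p}$ of its step approximation on the grid of mesh $1/K$. Unless stated otherwise, positive constants $c,C$ depend only on $p,q,d$ and may change from line to line.

\subsection{Time-extended signatures and moment functionals}

We use the algebraic notation of \citet{CPS26}. Thus $T^N(\R^{1+d})$ is the truncated tensor algebra, $\shuffle$ is the shuffle product and $G((\R^{1+d}))$ is the set of group-like elements. The basis vector $\epsilon_0$ corresponds to time.

\begin{definition}\label{def:sig}
A \emph{signature} of $x$ is a c\`adl\`ag path $\hX:[0,1]\to G((\R^{1+d}))$ whose first level is $(t,x_t)$ and which satisfies $\langle\bu\otimes\epsilon_0,\hX_t\rangle=\int_0^t\langle\bu,\hX_s\rangle ds$ for every finite tensor $\bu$. The \emph{expected signature up to level $N$} of a process is $\E[\hX_1^{\le N}]$, whenever this expectation exists.
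\end{definition}

This covers the iterated integrals of $(t,x_t)$ for Lipschitz $x$, the Stratonovich and Marcus signatures of time-extended semimartingales, and time-extended weakly geometric H\"older rough paths. Our upper bounds hold for every choice of signature, because they only use the following functionals. The lower bound only uses Lipschitz paths with their ordinary iterated integrals.

\begin{definition}
Let $\Delta_k:=\{0<t_1<\dots<t_k<1\}$. The space $\cP_N$ is the span of the \emph{moment functionals}
\[
x\mapsto\int_{\Delta_k}P(t_1,x_{t_1},\dots,t_k,x_{t_k})\,dt_1\cdots dt_k,
\]
where $k\ge0$ and $P$ is a polynomial with $k+\deg P\le N$.
\end{definition}

\begin{lemma}\label{lem:mom}
For every polynomial $P$ of degree at most $m$ there is $\bu\in T^{k+m}(\R^{1+d})$ such that, for every path $x$, every signature of $x$ and every $t$,
\[
\int_{0<t_1<\dots<t_k<t}P(t_1,x_{t_1},\dots,t_k,x_{t_k},t,x_t)\,dt_1\cdots dt_k=\langle\bu,\hX_t\rangle .
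\]
In particular, every element of $\cP_N$ equals $\langle\bu,\hX_1\rangle$ for some $\bu\in T^N(\R^{1+d})$. If $x$ is replaced in $P$ by $\hX^{\le r}$, the same holds with $\bu\in T^{k+rm}(\R^{1+d})$.
\end{lemma}

\begin{proof}
It suffices to treat a monomial. By the shuffle identity it has the form $\langle\bv_1,\hX_{t_1}\rangle\cdots\langle\bv_k,\hX_{t_k}\rangle\langle\bv,\hX_t\rangle$, where the levels add up to at most $m$, respectively $rm$. Put $\bu_0=\epsilon_\emptyset$, $\bu_j=(\bu_{j-1}\shuffle\bv_j)\otimes\epsilon_0$ and $\bu=\bu_k\shuffle\bv$.
\end{proof}

\section{Approximation by linear functionals of the signature}\label{sec:upper}

Fix an admissible pair $(\cK,q)$. Throughout this section $n$ is a sufficiently large integer and
\begin{equation}\label{eq:par}
\ell:=\log n,\qquad\delta:=\delta_n,\qquad K:=\lfloor1/(100\delta)\rfloor,\qquad k:=K-1 .
\end{equation}

\subsection{A polynomial clock}

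We first introduce a log-correlated Gaussian vector. Its coordinates have small variance, and so do the tail sums of its score.

\begin{lemma}\label{lem:G}
There is a centered Gaussian vector $G\in\R^k$ with invertible covariance $\Sigma$ such that, with $G_0=G_K=0$ and $f_j:=\sum_{i=j}^k(\Sigma^{-1}G)_i$,
\[
\E[G_j^2]\le\ell,\qquad\E[(G_j-G_{j-1})^2]\le\pi^2/2,\qquad\E[f_j^2]\le4\ell .
\]
\end{lemma}

\begin{proof}
The vectors $s_l=(\sin(\pi lj/K))_{j=1}^k$, $1\le l\le k$, are orthogonal with squared norm $K/2$. For independent standard normal variables $\zeta_l$ put $G=\sum_l l^{-1/2}\zeta_ls_l$. Then $\Sigma^{-1}G=\frac2K\sum_l l^{1/2}\zeta_ls_l$. The three bounds follow from $\sum_{l\le k}1/l\le\ell$, from $|s_l(j)-s_l(j-1)|\le\pi l/K$, and from $|\sum_{i\ge j}s_l(i)|\le1/\sin(\pi l/2K)\le K/l$.
\end{proof}

\begin{lemma}\label{lem:clock}
There is a random vector $T=(T_1,\dots,T_k)\in\Delta_k$ whose density $\rho$ is a polynomial of degree at most $2n$ and such that, for all $j$ and all integers $r\ge1$,
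\begin{equation}\label{eq:clock}
\E\big[|T_j-j/K|^{2r}\big]\le C_r(\ell/n)^{2r},\qquad \E\Big[\max_j|T_j-j/K|^2\Big]\le C\ell^3/n^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: energy controls the degree.} On $\Delta_k$ let $a_{ij}(t)=t_{i\wedge j}-t_it_j$, and put
\[
A=-\sum_{i,j}\partial_i(a_{ij}\partial_j),\qquad\Gamma(f,g)=\sum_{i,j}a_{ij}\partial_if\,\partial_jg,\qquad\cE(f,g)=\int_{\Delta_k}\Gamma(f,g)\,dt .
\]
On each face of $\Delta_k$ the matrix $a$ annihilates the normal, so $A$ is symmetric on polynomials in $L^2(\Delta_k)$. It maps a homogeneous polynomial of degree $m$ to $m(m+k)$ times itself plus terms of lower degree. Hence the orthogonal polynomials of degree $m$ are eigenfunctions with eigenvalue $m(m+k)\ge m^2$, and the closure of $A$ is self-adjoint. Its form domain contains $H^1(\Delta_k)$ and is stable under multiplication by Lipschitz functions. With $t_0=0$ we have, for real $f$,
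\begin{equation}\label{eq:Gamma}
\Gamma(f,f)\le\sum_{j=1}^k(t_j-t_{j-1})\Big(\sum_{i\ge j}\partial_if\Big)^2\le\Big(\sum_i|\partial_if|\Big)^2 .
\end{equation}

\emph{Step 2: the density.} Let $\sigma=16\sqrt\ell/n$. Let $\varphi$ be the square root of the density of $(j/K+\sigma G_j)_{j=1}^k$, restricted to $\Delta_k$. The gaps $g_j=1/K+\sigma(G_j-G_{j-1})$ satisfy $\E[g_j^2]\le4/K^2$, because $\sigma K\le0.16/\sqrt\ell$. For the same reason,
\[
\|\varphi\|^2=\PP(g_1,\dots,g_K>0)\ge1-Ke^{-1/(\pi\sigma K)^2}\ge3/4,
\]
where $\|\cdot\|$ is the norm of $L^2(\Delta_k)$. Since $\nabla\varphi/\varphi=-\Sigma^{-1}G/(2\sigma)$, inequality \eqref{eq:Gamma} and Cauchy--Schwarz give
\[
\cE(\varphi,\varphi)\le\frac1{4\sigma^2}\sum_{j=1}^k\E[|g_j|f_j^2]\le\frac{2\cdot4\sqrt3\,\ell}{4\sigma^2}\le\frac{n^2}{64}.
\]
Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1,\infty)$, and put $S=\chi(A/n^2)$. Then $S\varphi$ is a polynomial of degree at most $n$, and $\|S\varphi\|^2\ge\|\varphi\|^2-4\cE(\varphi,\varphi)/n^2\ge1/2$. We define $\rho=(S\varphi)^2/\|S\varphi\|^2$.

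\emph{Step 3: localization.} We use the conjugation argument of \citet{CT}. Let $\Lambda$ be real and $1$-Lipschitz for the maximum norm, so that $\Gamma(\Lambda,\Lambda)\le1$ by \eqref{eq:Gamma}. Put $R=(1+A/n^2)^{-1}$. For $z\in\mathbb C$, $f\in L^2(\Delta_k)$ and $u=e^{z\Lambda}Re^{-z\Lambda}f$ we have
\[
\|u\|^2+n^{-2}\cE(e^{-z\Lambda}u,e^{z\Lambda}\bar u)=\int f\bar u\,dt .
\]
By the Leibniz rule,
\[
\operatorname{Re}\cE(e^{-z\Lambda}u,e^{z\Lambda}\bar u)\ge\cE(u,\bar u)-2|z|\,\|u\|\,\cE(u,\bar u)^{1/2}-|z|^2\|u\|^2\ge-2|z|^2\|u\|^2 .
\]
Thus $\|e^{z\Lambda}Re^{-z\Lambda}\|\le2$ for $|z|\le n/2$. Cauchy's estimates give $\|\ad_\Lambda^rR\|\le C_rn^{-r}$, where $\ad_\Lambda$ is the commutator with multiplication by $\Lambda$. From
\[
\ad_\Lambda e^{isR}=i\int_0^se^{ivR}(\ad_\Lambda R)e^{i(s-v)R}\,dv
\]
we get by induction $\|\ad_\Lambda^re^{isR}\|\le C_r(1+|s|)^rn^{-r}$. Now $S$ is a fixed smooth compactly supported function of $R$, so Fourier inversion yields $\|\ad_\Lambda^rS\|\le C_rn^{-r}$. None of these constants depends on $k$. Since $\Lambda^rS=\sum_i\binom ri(\ad_\Lambda^iS)\Lambda^{r-i}$,
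\[
\E[\Lambda(T)^{2r}]\le2\|\Lambda^rS\varphi\|^2\le C_r\sum_{i=0}^rn^{-2i}\|\Lambda^{r-i}\varphi\|^2 .
\]
Take $\Lambda(t)=|t_j-j/K|$ and then $\Lambda(t)=\max_j|t_j-j/K|$. The Gaussian bounds $\E[G_j^{2r}]\le C_r\ell^r$ and $\E[\max_jG_j^2]\le C\ell^2$ give \eqref{eq:clock}.
\end{proof}

Put $T_0=0$ and $x_T=(x_{T_1},\dots,x_{T_k})$. For $z\in(\R^d)^k$ let $z_0=0$, and let $\Pi z$ be the step path equal to $z_j$ on $[j/K,(j+1)/K)$ and to $z_k$ at time $1$.

\begin{lemma}\label{lem:sample}
For all $x\in\cK$ we have $\E\|x-\Pi x_T\|_q\le C\delta^{1/p}$.
\end{lemma}

\begin{proof}
Write $T(t)=T_{\lfloor Kt\rfloor}$ for $t<1$. For $\cK=\cH_p$ use $|x_t-x_{T(t)}|\le|t-T(t)|^{1/p}$, \eqref{eq:clock} and Jensen's inequality.

For $\cK=\cV_p$ let $V(t)\le1$ be the $p$-th power of the $p$-variation of $x$ on $[0,t]$, and put $v(a)=\sup\{t:V(t)\le a\}$. For $s\le t$,
\[
|x_t-x_s|^p\le V(t)-V(s)\le\int_0^11_{\{s\le v(a)\le t\}}\,da .
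\]
As $\E|T(t)-t|^2\le C\delta^2$, it follows that
\[
\E\|x-\Pi x_T\|_p^p\le\sup_v\int_0^1\PP\big(|T(t)-t|\ge|t-v|\big)dt\le\int_\R\min(1,C\delta^2/s^2)\,ds\le C\delta .\qedhere
\]
\end{proof}

\subsection{Polynomial approximation of Gaussian noise}

Next we imitate the addition of Gaussian noise by a nonnegative polynomial kernel. We approximate the square root of the density, which makes the estimate independent of the dimension.

\begin{lemma}\label{lem:amp}
Let $\gamma_s$ be the density of $\mathcal N(0,s^2I)$ on $\R^m$, let $\xi\sim\mathcal N(0,(2s)^{-2}I)$, and let $B\subseteq\R^m$ be a Borel set. Put
\[
\varepsilon(w)^2:=\PP(\xi\notin B)+\frac{\E[1_B(\xi)(\xi\cdot w)^{2n}]}{(n!)^2}.
\]
There is a function $J(y,w)\ge0$, polynomial in $w$ of degree at most $2n$ with coefficients in $L^1(dy)$, such that
\[
\int|J(y,w)-\gamma_s(y-w)|\,dy\le\varepsilon(w)\big(2+\varepsilon(w)\big),\qquad w\in\R^m .
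\]
\end{lemma}

\begin{proof}
Let $g$ be the density of $\xi$. Then $\sqrt{\gamma_s(y-w)}=(2\pi)^{-m/2}\int\sqrt{g(\xi)}\,e^{-i\xi\cdot y}e^{i\xi\cdot w}d\xi$. Define $b(y,w)$ by the same integral with $e^{i\xi\cdot w}$ replaced by $1_B(\xi)\sum_{r<n}(i\xi\cdot w)^r/r!$. By Taylor's formula and Plancherel's theorem, $b(\cdot,w)$ is within $\varepsilon(w)$ of $\sqrt{\gamma_s(\cdot-w)}$ in $L^2(dy)$. Take $J=|b|^2$ and apply Cauchy--Schwarz.
\end{proof}

We add the noise to dyadic increments, as in the binary tree mechanism. For $1\le j\le k$ let $j^-=j-2^r$, where $2^r$ is the largest power of $2$ dividing $j$. For $z\in(\R^d)^k$ put
\[
(Dz)_j:=z_j-z_{j^-}.
\]
The map $D$ is invertible, and each $z_j$ is a sum of at most $2\ell$ entries of $Dz$. Hence, for $\zeta\sim\mathcal N(0,s^2I)$,
\begin{equation}\label{eq:noise}
\big(\E\|\Pi D^{-1}\zeta\|_q^2\big)^{1/2}\le Cs\sqrt\ell\quad(q<\infty),\qquad\E\|\Pi D^{-1}\zeta\|_\infty\le Cs\ell .
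\end{equation}
For fixed $r$ the intervals $(j^-,j]$ of length $2^r$ are disjoint, and there are at most $K2^{-r}$ of them. For $p>1$, $x\in\cV_p$ and any value of $T$, H\"older's inequality therefore gives
\begin{equation}\label{eq:tree}
\sum_j|(Dx_T)_j|\le\sum_{r\ge0}(K2^{-r})^{1-1/p}\le CK^{1-1/p}.
\end{equation}

\subsection{Signature partitions of unity}

We can now prove the main result of this section.

\begin{theorem}\label{th:pou}
Let $(\cK,q)$ be admissible. For every $N\ge2$ there are finitely many paths $y_i\in\cK$ and functionals $u_i\in\cP_N$ such that, for all $x\in\cK$,
\[
u_i(x)\ge0,\qquad\sum_iu_i(x)=1,\qquad\sum_iu_i(x)\,\|x-y_i\|_q\le C\delta_N^{1/p}.
\]
\end{theorem}

\begin{proof}
For bounded $N$ a single path suffices. Otherwise put $n=\lfloor N/(3d+3)\rfloor$ and use the notation \eqref{eq:par}, so that $\delta\le C\delta_N$. We shall associate with each $x\in\cK$ a random vector $Z^x\in(\R^d)^k$ with two properties.
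\begin{enumerate}
\item[(a)] $\E\|x-\Pi Z^x\|_q\le C\delta^{1/p}$.
\item[(b)] For every finite Borel partition $(E_i)$ of $(\R^d)^k$ there are $v_i\in\cP_N$, nonnegative on $\cK$, with $\sum_i|v_i(x)-\PP(Z^x\in E_i)|\le1/n$ for all $x\in\cK$.
\end{enumerate}
These imply the theorem. Let $(y_i)_{i\ge1}$ be a finite $\delta^{1/p}$-net of $\cK$, and assign $z$ to $E_i$ if $y_i$ is the first point of the net nearest to $\Pi z$. For $z\in E_i$ we have $\|x-y_i\|_q\le2\|x-\Pi z\|_q+\delta^{1/p}$. Put $u_i=v_i/(1+1/n)$ for $i\ge2$ and $u_1=1-\sum_{i\ge2}u_i$. By (b), these functionals are nonnegative on $\cK$ and $\sum_i|u_i(x)-\PP(Z^x\in E_i)|\le C/n$. The last assertion then follows from (a).

\emph{The case $p>1$.} Let $Z^x=x_T+D^{-1}\zeta$, where $\zeta\sim\mathcal N(0,s^2I)$ is independent of $T$. Apply Lemma~\ref{lem:amp} with $B=\{\max_j|\xi_j|\le C_1\sqrt\ell/s\}$, where $C_1$ is so large that $\PP(\xi\notin B)\le n^{-6}$. Choose
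\[
s=C_2K^{1-1/p}\sqrt\ell/n .
\]
If $C_2$ is large, \eqref{eq:tree} gives $|\xi\cdot Dx_T|\le n/(2e)$ for $\xi\in B$. Thus $\varepsilon(Dx_T)^2\le n^{-6}+4^{-n}$ for every $x\in\cK$ and every value of $T$. The functionals
\[
v_i(x)=\int_{\Delta_k}\rho(t)\int_{DE_i}J\big(y,D(x_{t_1},\dots,x_{t_k})\big)\,dy\,dt
\]
lie in $\cP_{k+4n}\subseteq\cP_N$ and satisfy (b). By \eqref{eq:noise}, the noise contributes at most $CK^{1-1/p}\delta\le C\delta^{1/p}$ to the error, both for finite and for infinite $q$. Lemma~\ref{lem:sample} now gives (a).

\emph{The case $p=1$.} Here we measure space with clocks as well. For $a=1,\dots,d$ the function $m^a(t)=(t+x^a_t)/2$ is nondecreasing with values in $[0,1]$. Let $T^1,\dots,T^d$ be copies of $T$, independent of each other and of $T$. Put
\[
H^a(m)=\frac1K\#\{1\le r\le k:T^a_r\le m\},\qquad(Z^x_j)^a=2H^a\big(m^a(T_j)\big)-\frac jK .
\]
Fix $0\le m_1\le\dots\le m_k\le1$. Prescribing $H^a(m_1),\dots,H^a(m_k)$ means prescribing how many of the $T^a_r$ fall in each interval between consecutive points of $0,m_1,\dots,m_k,1$. The probability of this event is the integral of $\rho$ over a product of ordered simplices with these endpoints. It is a polynomial in $m_1,\dots,m_k$ of degree at most $2n+k$. So $Z^x$ takes finitely many values, and the probability of each agrees on $\cK$ with an element of $\cP_{(d+1)(2n+k)}\subseteq\cP_N$. This proves (b), with no error.

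If $|H^a(m)-m|>h+1/K$ with $h>0$, then $|T^a_r-r/K|\ge h$ for $r=\lceil K(m+h)\rceil$ or for $r=\lfloor K(m-h)\rfloor$. By \eqref{eq:clock}, $\E|H^a(m)-m|^q\le C\delta^q$ uniformly in $m$ when $q<\infty$. For $q=\infty$ we use instead $\sup_m|H^a(m)-m|\le1/K+\max_r|T^a_r-r/K|$. Finally,
\[
(Z^x_j)^a-x^a_{T_j}=2\big(H^a(m^a(T_j))-m^a(T_j)\big)+T_j-j/K .
\]
Conditioning on $T$ and using Lemma~\ref{lem:sample} gives (a).
\end{proof}

\begin{corollary}\label{cor:jackson}
Let $(\cK,q)$ be admissible. Suppose that $F:\cK\to\R$ satisfies $|F(x)-F(y)|\le\omega(\|x-y\|_q)$ for a concave nondecreasing function $\omega$. Then for each $N\ge2$ there is $\bu\in T^N(\R^{1+d})$ such that, for all $x\in\cK$ and every signature $\hX$ of $x$,
\[
|F(x)-\langle\bu,\hX_1\rangle|\le C\,\omega\big(\delta_N^{1/p}\big).
\]
\end{corollary}

\begin{proof}
By Jensen's inequality, $|F(x)-\sum_iF(y_i)u_i(x)|\le\omega(C\delta_N^{1/p})\le C\omega(\delta_N^{1/p})$. Apply Lemma~\ref{lem:mom}.
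\end{proof}

\section{Optimality of the rate}\label{sec:lower}

\subsection{Codes, stopped wavelet sums and time changes}

Let $\cD_L$ be the set of dyadic intervals $I=[l2^{-i},(l+1)2^{-i}]\subseteq[0,1]$ of levels $0\le i<L$. For a function $\theta$ supported in $[0,1]$ write $\theta_I(s)=\theta(2^is-l)$. The \emph{weight} of a vector $z$ indexed by $\cD_L$ is
\[
\operatorname{wt}(z):=\sum_{I:\,z_I\ne0}|I|\ \le L .
\]
For an affine subspace $A$ of $\F_2^r$ with $0\notin A$ let $A^*:=\{b:b\cdot a=1\text{ for all }a\in A\}$. We fix $\kappa=10^{-4}$.

\begin{lemma}\label{lem:code}
For each $L\ge1$ there is an affine subspace $\mathbf A\subset\F_2^{\cD_L}$ such that all elements of $\mathbf A$ and of $\mathbf A^*$ have weight at least $\kappa L$.
\end{lemma}

\begin{proof}
Call $A\subset\F_2^r$ \emph{good} if all elements of $A$ and $A^*$ have at least $r/100$ nonzero entries. For $r\le100$ the set $\{e_1\}$ is good. For $r>100$ let $s=\lceil r/2\rceil$ and let $U$ be a uniformly random invertible matrix. Then
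\[
A=U\big(e_1+\operatorname{span}(e_2,\dots,e_s)\big)\quad\text{has}\quad A^*=U^{-\top}\big(e_1+\operatorname{span}(e_{s+1},\dots,e_r)\big).
\]
Each set has at most $2^{r/2}$ elements, and each element is uniform among the nonzero vectors. At most $2^{r/10}$ vectors have fewer than $r/100$ nonzero entries. By a union bound, a good $A$ exists.

Now choose good sets $A\subset\F_2^L$ and $A_i=v_i+C_i\subset\F_2^{2^i}$, $0\le i<L$, where $C_i$ is linear. Writing $z^i$ for the part of $z$ at level $i$, define
\[
\mathbf A=\{z:\text{ there is }a\in A\text{ with }z^i\in a_iv_i+C_i\text{ for all }i\}.
\]
If $z\in\mathbf A$, then $z^i\in A_i$ for at least $L/100$ levels, so $\operatorname{wt}(z)\ge\kappa L$. If $b\in\mathbf A^*$, then $b^i$ annihilates $C_i$ for every $i$, and $(b^i\cdot v_i)_i\in A^*$. Hence $b^i\in A_i^*$ for at least $L/100$ levels.
\end{proof}

The next lemma converts weight into a factor $\sqrt L$. We shall use it twice.

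\begin{lemma}\label{lem:stop}
Let $\theta:\R\to\R$ be Lipschitz and supported in $[0,1]$, with $\int\theta=0$. There is $c_\theta>0$ such that, for all $L$ and all $z\in\Z^{\cD_L}$ with $\operatorname{wt}(z)\ge\kappa L$, there are numbers $|a_I|\le1$ satisfying
\[
\Big\|\sum_Ia_I\theta_I\Big\|_\infty\le1,\qquad\sum_Ia_Iz_I|I|\ge c_\theta\sqrt L .
\]
\end{lemma}

\begin{proof}
Let $\eta=\eta_0/\sqrt L$, with $\eta_0>0$ small depending on $\theta$. We define $a_I$ level by level, and write $f_i$ for the sum of $a_I\theta_I$ over the levels less than $i$. An interval $I$ of level $i$ is \emph{active} if all its ancestors are active and $\sup_I|f_i|\le1/2$. Put $a_I=\eta\operatorname{sgn}z_I$ for active $I$, and $a_I=0$ otherwise. Then $\|f_L\|_\infty\le1/2+\eta\|\theta\|_\infty\le1$.

On a maximal inactive interval of level $i$ we have $f_L=f_i$, and $f_i$ oscillates there by at most $\eta\operatorname{Lip}(\theta)\le1/4$. So $|f_L|\ge1/4$ on the union of the inactive intervals. For $J\subseteq I$, the cancellation of $\theta_J$ gives $|\int\theta_I\theta_J|\le C_\theta|J|^2/|I|$. Summing yields $\|f_L\|_2^2\le4C_\theta\eta^2L$. The union therefore has measure at most $64C_\theta\eta_0^2\le\kappa/2$. It follows that the lengths of all inactive intervals add up to at most $\kappa L/2$, and hence $\sum_Ia_Iz_I|I|\ge\eta\kappa L/2$.
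\end{proof}

We also need a path that responds to every small time change.

\begin{lemma}\label{lem:rough}
Let $1\le p<\infty$. There are $\kappa_1\in(0,1/4]$, $c>0$ and a real function $w$, which is a uniform limit of Lipschitz functions in $\frac12\cH_p$, with the following property. If $\tau,\tilde\tau$ are $C^1$ bijections of $[0,1]$ with $|\tau'-1|\le\kappa_1$ and $|\tilde\tau'-1|\le\kappa_1$, then
\[
\|w\circ\tau^{-1}-w\circ\tilde\tau^{-1}\|_p^p\ge c\,\|\tau-\tilde\tau\|_1 .
\]
\end{lemma}

\begin{proof}
Put $\phi=\tilde\tau^{-1}\circ\tau$, $g(s)=\phi(s)-s$ and $f=w\circ\phi-w$. Then $|g'|\le4\kappa_1$ and $|\tau-\tilde\tau|\le2|g|$. After a change of variables, it suffices to show $\int|f|^p\ge c\int|g|$. For $p=1$ take $w(s)=s/2$.

For $\alpha=1/p<1$ take $w(s)=\sum_{j\ge0}2^{-j\alpha}\operatorname{dist}(2^js,\Z)$. All partial sums have $\alpha$-H\"older constant at most some $H$, and we divide $w$ by $2H$ at the end. On a dyadic interval of level $j$, the value of $w$ at the midpoint exceeds the average of its endpoint values by $2^{-j\alpha}/2$. So $w$ oscillates by at least $|J|^\alpha/8$ on every interval $J\subseteq[0,1]$. Fix an integer $M$ with $M^\alpha\ge64H$, and let $\kappa_1=1/(40M)$.

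Let $r=|g(s)|>0$ and $J=[s-Mr,s+Mr]$. Since $g(0)=g(1)=0$, the concentric interval $5J$ lies in $[0,1]$. On $5J$ the function $g$ has constant sign and $r/2\le|g|\le2r$. The orbit $s,\phi(s),\phi^2(s),\dots$ thus makes at most $2M$ steps inside one half of $J$, and comes within $2r$ of every point of that half. Consequently
\[
8Hr^\alpha\le(Mr)^\alpha/8\le2M\sup_J|f|+4Hr^\alpha .
\]
As $f$ has H\"older constant at most $3H$, we get $|f|\ge Hr^\alpha/M$ on a subinterval of $J$ of length $(3M)^{-p}r$. Therefore $\int_J|f|^p\ge cr^2\ge c\int_{5J}|g|$. The Vitali covering lemma completes the proof.
\end{proof}

\subsection{Two distant laws with the same truncated expected signature}

\begin{theorem}\label{th:lower}
Let $1\le p<\infty$. There is $c>0$ such that for every $N\ge2$ the following hold.
\begin{enumerate}
\item[(i)] There is a functional $F$, which is $1$-Lipschitz for $\|\cdot\|_p$, such that for all $\bu\in T^N(\R^{1+d})$,
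\[
\sup_{x\in\cH_p,\ x\text{ Lipschitz}}|F(x)-\langle\bu,\hX_1\rangle|\ge c\Big(\frac{\log N}N\Big)^{1/p}.
\]
\item[(ii)] There are finitely supported laws $\mu,\nu$ on Lipschitz paths in $\cH_p$ with the same expected signature up to level $N$ and with $\cW_p(\mu,\nu)\ge c(\log N/N)^{1/p}$.
\end{enumerate}
In particular, the rate in Corollary~\ref{cor:jackson} is optimal for Lipschitz functionals, for every admissible pair with $q<\infty$.
\end{theorem}

\begin{proof}
We may assume that $d=1$. We may also assume that $N$ is large, since an example for one level serves for all lower levels.

\emph{Step 1: a family of time changes.} Take a compactly supported orthonormal wavelet of class $C^2$ \citep{Dau}. After an integer translation and a dilation by a power of $2$, we obtain $\psi\in C^2(\R)$ supported in $[0,1]$ such that $\int\psi=0$ and the functions $\psi_I$ are orthogonal. Lemma~\ref{lem:stop} applies to $\psi$ and to $\psi'$. Put
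\[
L=\Big\lfloor\frac{\log_2N}{20}\Big\rfloor,\qquad m=|\cD_L|\le N^{1/20},\qquad\lambda=\frac{c_{\psi'}\sqrt L}{4N},\qquad\sigma=N^{-2/3}.
\]
For $v\in\R^{\cD_L}$ let $|v|$ be the Euclidean norm, and define
\[
\tau_v(s)=s+\sum_Iv_I\psi_I(s),\qquad[v]:=\|\tau_v'-1\|_\infty\le CN^{1/20}\max_I|v_I| .
\]
Then $[\cdot]$ is a norm. Let $\mathbf A$ be as in Lemma~\ref{lem:code}, and let $\mathbf A_0$ be the linear subspace parallel to it. Consider the finite sets
\[
Z_0=\{z\in\Z^{\cD_L}:z\bmod2\in\mathbf A_0,\ [\lambda z]\le\kappa_1\},\qquad Z_1=\{z\in\Z^{\cD_L}:z\bmod2\in\mathbf A,\ [\lambda z]\le\kappa_1\}.
\]

\emph{Step 2: separation.} For $z\in Z_0$ and $z'\in Z_1$ we have $\operatorname{wt}(z'-z)\ge\kappa L$. Test $\tau_{\lambda z'}-\tau_{\lambda z}$ against the function $\sum_Ia_I\psi_I$ that Lemma~\ref{lem:stop} provides for $z'-z$. By orthogonality,
\[
\|\tau_{\lambda z'}-\tau_{\lambda z}\|_1\ge\lambda\|\psi\|_2^2\,c_\psi\sqrt L\ge c\log N/N .
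\]
For $[v]\le1/2$ put $x^v=w\circ\tau_v^{-1}\in\cH_p$, with $w$ from Lemma~\ref{lem:rough}. Then
\begin{equation}\label{eq:sep}
\|x^{\lambda z'}-x^{\lambda z}\|_p\ge s_N:=c(\log N/N)^{1/p},\qquad z\in Z_0,\ z'\in Z_1 .
\end{equation}
After halving $c$, we may replace $w$ by a Lipschitz approximation in $\frac12\cH_p$. All $x^v$ are then Lipschitz. Define $F(x)=\min_{z\in Z_0}\|x-x^{\lambda z}\|_p$.

Suppose, for a contradiction, that some $\bu\in T^N(\R^2)$ approximates $F$ within $s_N/3$ on the Lipschitz paths in $\cH_p$. Let $\hX^v$ be the signature of $x^v$, and put $Q(v)=s_N/2-\langle\bu,\hX^v_1\rangle$. By invariance under reparametrization, $\hX_1^v$ consists of the iterated integrals of $(\tau_v,w)$. Hence $Q$ is a polynomial in $v$ of degree at most $N$. It satisfies
\begin{equation}\label{eq:Q}
|Q|\le3\text{ on }\{[v]\le1/2\},\qquad Q\ge s_N/6\text{ on }\lambda Z_0,\qquad Q\le-s_N/6\text{ on }\lambda Z_1 .
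\end{equation}

\emph{Step 3: growth of $Q$.} Recall Bernstein's growth inequality: a polynomial of degree at most $N$ that is bounded by $1$ on $[-1,1]$ is bounded by $|\zeta+\sqrt{\zeta^2-1}|^N$ at $\zeta\in\mathbb C$, where the root gives the larger modulus. This bound is at most $e^{N|\zeta|}$ for imaginary $\zeta$, and at most $e^{2N|\zeta|}$ for real $\zeta$. Apply it in each variable to $(\zeta_1,\zeta_2)\mapsto Q(\zeta_1v/(4[v])+\zeta_2y/(4[y]))$. For real $v,y$ we obtain
\[
|Q(v+iy)|\le3\,\Theta(v)e^{4N[y]},\qquad\Theta(v):=\begin{cases}1&\text{if }[v]\le1/4,\\ e^{8N[v]}&\text{otherwise.}\end{cases}
\]
Let $\gamma$ be the density of $\mathcal N(0,\sigma^2I)$ on $\R^{\cD_L}$. If $[v]>\kappa_1$, then $|v|^2/(4\sigma^2)\ge cN^{4/3-1/10}[v]^2\ge N+8N[v]$. So $\Theta(v)\gamma(v)\le e^{-N}\gamma(0)e^{-|v|^2/(4\sigma^2)}$ there. Since $\lambda\le\sigma$, this gives
\begin{equation}\label{eq:tail}
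\int\Theta\gamma\,dv\le2,\qquad\lambda^m\sum_{z:\,[\lambda z]>\kappa_1}\Theta(\lambda z)\gamma(\lambda z)\le2^me^{-N}.
\end{equation}

\emph{Step 4: $Q$ cannot read the bit.} Put $\Phi(\xi)=\int Q(v)\gamma(v)e^{i\xi\cdot v}dv$. Shifting the contour by $iy$ yields
\[
|\Phi(\xi)|\le6\exp\Big(4N[y]+\frac{|y|^2}{2\sigma^2}-\xi\cdot y\Big).
\]
Let $\beta\in\Z^{\cD_L}$ with $\beta\bmod2\in\mathbf A^*$, and let $\xi=\pi\beta/\lambda$. Take $(a_I)$ from Lemma~\ref{lem:stop}, applied to $\psi'$ and $\beta$, and choose
\[
y_I=N^{-1/2}|I|a_I+\lambda\operatorname{sgn}\beta_I .
\]
Then $[y]\le2N^{-1/2}$, $|y|^2/\sigma^2\le CN^{1/3}$ and $\xi\cdot y\ge4\pi\sqrt N+\pi\sum_I|\beta_I|$. Therefore
\begin{equation}\label{eq:dual}
\sum_{\beta\bmod2\in\mathbf A^*}|\Phi(\pi\beta/\lambda)|\le e^{-\sqrt N}\Big(\sum_{j\in\Z}e^{-\pi|j|}\Big)^m\le2^me^{-\sqrt N}.
\end{equation}
On $\F_2^{\cD_L}$ we have the identity
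\[
h(z):=1_{\mathbf A_0}(z)-1_{\mathbf A}(z)=\frac{2|\mathbf A|}{2^m}\sum_{b\in\mathbf A^*}(-1)^{b\cdot z}.
\]
By Poisson summation and \eqref{eq:dual},
\[
\Big|\lambda^m\sum_{z\in\Z^{\cD_L}}h(z\bmod2)\,Q(\lambda z)\gamma(\lambda z)\Big|\le2^{m+1}e^{-\sqrt N}.
\]
By \eqref{eq:Q}, all terms with $[\lambda z]\le\kappa_1$ are nonnegative, and $z=0$ alone contributes at least $N^{-m}s_N/6$. By \eqref{eq:tail}, the remaining terms contribute at most $3\cdot2^me^{-N}$ in absolute value. Since $m\le N^{1/20}$, this is a contradiction, and (i) follows.

\emph{Step 5: duality.} The signature functionals of level $N$ form a finite-dimensional space. By compactness in this space, there is a finite set of Lipschitz paths in $\cH_p$ on which none of them approximates $F$ within $s_N/3$. The Hahn--Banach theorem gives a signed measure of total variation one on this set that annihilates the space and integrates $F$ to at least $s_N/3$. It annihilates constants, so it equals $(\mu-\nu)/2$ for probability measures $\mu,\nu$. As $F$ is $1$-Lipschitz, $\cW_p(\mu,\nu)\ge2s_N/3$.
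\end{proof}

\section{Applications}\label{sec:app}

\subsection{Generative modeling from the expected signature}

Let $y_i,u_i$ be as in Theorem~\ref{th:pou}, and let $\bu_i\in T^N(\R^{1+d})$ represent $u_i$ as in Lemma~\ref{lem:mom}. These objects do not depend on the data. Given the expected signature $\mathbf m$ up to level $N$ of a law on $\cK$, we sample from
\[
\mathcal G_N(\mathbf m):=\sum_i\langle\bu_i,\mathbf m\rangle\,\delta_{y_i},
\]
where $\delta_{y_i}$ is the point mass at $y_i$.

\begin{theorem}\label{th:gen}
Let $(\cK,q)$ be admissible, and let $X$ be a $\cK$-valued process with expected signature $\mathbf m$ up to level $N\ge2$. Then $\mathcal G_N(\mathbf m)$ is a probability measure on $\cK$, and
\[
\cW_q\big(\Law(X),\mathcal G_N(\mathbf m)\big)\le C\delta_N^{1/p}.
\]
In particular, two laws on $\cK$ with the same expected signature up to level $N$ are within $\cW_q$-distance $2C\delta_N^{1/p}$. Conversely, every map from expected signatures up to level $N$ to laws has worst-case error at least $c(\log N/N)^{1/p}$ on $\cK$.
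\end{theorem}

\begin{proof}
Given $X$, let $Y=y_i$ with probability $u_i(X)$. Then $Y$ has law $\mathcal G_N(\mathbf m)$, and $\E\|X-Y\|_q\le C\delta_N^{1/p}$. For the converse, the map has the same output for the two laws in Theorem~\ref{th:lower}(ii).
\end{proof}

\subsection{Non-anticipative functionals and rough paths}

The characteristics of an entire sig-jump-diffusion are linear in the running signature. The relevant approximation therefore uses one tensor for all times. Payoffs of differential equations, in turn, are typically Lipschitz only for a rough path metric. Both cases follow from Theorem~\ref{th:pou}.

\begin{corollary}
Let $N\ge2$ and $\delta_N=(\log N)^{3/2}/N$.
\begin{enumerate}
\item[(i)] Let $F:[0,1]\times\cH_p\to\R$ satisfy $|F(t,x)-F(s,y)|\le|t-s|+\|x_{\cdot\wedge t}-y_{\cdot\wedge s}\|_\infty$. There is $\bu\in T^N(\R^{1+d})$ with $|F(t,x)-\langle\bu,\hX_t\rangle|\le C\delta_N^{1/p}$ for all $t$ and $x$.
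\item[(ii)] Let $r>p$. Consider the weakly geometric rough paths $\mathbf x$ with $|\mathbf x^i_{s,t}|\le|t-s|^{i/p}$ for $1\le i\le\lfloor p\rfloor$. Let $F$ be $1$-Lipschitz on this set for the distance $\max_i\sup_{s<t}|\mathbf x^i_{s,t}-\mathbf y^i_{s,t}|/|t-s|^{i/r}$. There is $\bu\in T^N(\R^{1+d})$ with $|F(\mathbf x)-\langle\bu,\hX_1\rangle|\le C\delta_N^{1/p-1/r}$ for all such $\mathbf x$.
\end{enumerate}
\end{corollary}

\begin{proof}
A real function on a subset of a metric space extends to the whole space with the same concave modulus of continuity. We use this in both parts.

(i) The path $\tilde x=\frac12(\cdot\wedge t,x_{\cdot\wedge t})$ lies in the set $\cH_p$ of dimension $1+d$, and $F$ is a Lipschitz function of $\tilde x$ for the uniform norm. Approximate it by an element of $\cP_N$. In each moment functional of $\tilde x$, split the integral according to the number of times less than $t$, and integrate out the other times. Each integration removes one time and raises the degree by at most one. Lemma~\ref{lem:mom} then gives $\bu$.

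(ii) By Chen's identity, a fixed multiple $\tilde x$ of $(\mathbf x^i_{0,\cdot})_{1\le i\le\lfloor p\rfloor}$ lies in a set $\cH_p$ of higher dimension. Also by Chen's identity,
\[
|\mathbf x^i_{s,t}-\mathbf y^i_{s,t}|\le C\min\big(\|\tilde x-\tilde y\|_\infty,|t-s|^{i/p}\big)\le C\|\tilde x-\tilde y\|_\infty^{1-p/r}|t-s|^{i/r}.
\]
So $F$ has modulus $\omega(h)=Ch^{1-p/r}$ as a function of $\tilde x$. Approximate it in $\cP_{\lfloor N/p\rfloor}$ as in Corollary~\ref{cor:jackson}, and use the last assertion of Lemma~\ref{lem:mom}.
\end{proof}

\subsection{Sig-diffusions and cubature on Wiener space}

We finally leave the compact setting. Let
\[
X_t=\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s,
\]
where $W$ is a $d$-dimensional Brownian motion and $b,\sigma$ are progressively measurable and bounded by a constant $R$. This includes the continuous processes with truncated signature-dependent coefficients of \citet[Section~3.3.2]{CPS26}, started at zero. No growth or regularity bound is imposed on the second process below. Constants may now depend on $R$.

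\begin{theorem}\label{th:ito}
Let $Y$ be any process with c\`adl\`ag paths and a signature, whose expected signature up to level $N\ge2$ exists and equals that of $X$. Then
\[
\cW_2\big(\Law(X),\Law(Y)\big)\le C\frac{(\log N)^{3/2}}{\sqrt N}.
\]
For $X=W$ there is such a process $Y$ for which this distance is at least $c/\sqrt N$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:mom}, every element of $\cP_N$ has the same expectation under $X$ and $Y$. For $N\ge3$ this gives $\E\|Y\|_2^2=\E\|X\|_2^2\le C$, and the upper bound is asserted for these $N$ only; level two does not control $\|Y\|_2$. We may thus assume that $N$ is large. Put $n=\lfloor N/5\rfloor$, use \eqref{eq:par} with $q=2$, and take the clock $T$ independent of $X$ and $Y$.

\emph{Sampling error.} Let $m\in[K/2,K]$ be odd, and put $U(s)=\sin(m\arcsin s)/(ms)$. This is a polynomial of degree $m-1$. It satisfies $|U(s)|\le\min(1,1/(m|s|))$ on $[-1,1]$, and $U(s)\ge2/\pi$ for $|s|\le1/K$. For every path $x$, therefore,
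\[
\E\|x-\Pi x_T\|_2^2\le u(x):=\Big(\frac\pi2\Big)^4\sum_{j=0}^k\int_0^1U(t-j/K)^4\,\E|x_t-x_{T_j}|^2\,dt .
\]
Splitting the integral according to the position of $t$ among the $T_i$ shows that $u\in\cP_N$. Since $\E|X_t-X_s|^2\le C|t-s|$, the bounds on $U$ and \eqref{eq:clock} give $\E[u(Y)]=\E[u(X)]\le C\delta$. It remains to compare $\Pi X_T$ and $\Pi Y_T$.

\emph{Comparison of the samples.} The vectors $DX_T$ and $DY_T$ have the same moments up to order $2n$. Here Tonelli's theorem, applied to even powers, provides the integrability needed for Fubini's theorem. We have
\[
\xi\cdot DX_T=\sum_{i=1}^kh_i\cdot(X_{T_i}-X_{T_{i-1}}),\qquad h_i:=\sum_{j:\,j^-<i\le j}\xi_j ,
\]
and each $h_i$ has at most $2\ell$ terms. In Lemma~\ref{lem:amp} take $B=\{\max_i|h_i|\le C_1\ell/s\}$, with $C_1$ so large that $\PP(\xi\notin B)\le n^{-6}$. For $\xi\in B$, the sub-Gaussian bound for stochastic integrals gives
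\[
\big(\E[(\xi\cdot DX_T)^{2n}]\big)^{1/(2n)}\le C\sqrt n\,\ell/s .
\]
This is at most $n/(2e)$ for $s=C_2\ell/\sqrt n$ with $C_2$ large. As $\varepsilon^2$ is a polynomial of degree $2n$,
\[
\E[\varepsilon(DY_T)^2]=\E[\varepsilon(DX_T)^2]\le n^{-6}+4^{-n}.
\]
Moreover, $\E[J(y,DX_T)]=\E[J(y,DY_T)]$. For an independent $\zeta\sim\mathcal N(0,s^2I)$, the laws of $\Pi(X_T+D^{-1}\zeta)$ and $\Pi(Y_T+D^{-1}\zeta)$ are therefore within $Cn^{-3}$ in total variation. Their second moments in $L^2$ are bounded, so their $\cW_2$-distance is at most $Cn^{-3/2}$. By \eqref{eq:noise}, removing the noise costs at most $Cs\sqrt\ell=C\ell^{3/2}/\sqrt n$. This proves the upper bound.

\emph{Lower bound.} By \citet{LV}, there is a cubature formula of degree $2N$ on Wiener space with at most $(d+1)^{2N+1}$ paths of bounded variation. Their degree counts the time letter twice, so this formula matches the expected signature of $W$ up to level $N$. Anderson's inequality and the classical small ball estimate give $\PP(\|W-y\|_2\le h)\le e^{-c/h^2}$ for all $y$ and all small $h$. If $h$ is a small multiple of $N^{-1/2}$, then with probability at least $1/2$ the path $W$ is at distance more than $h$ from all cubature paths. Hence the distance between the laws is at least $h/2$.
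\end{proof}

\begin{remark}
The upper bound in Theorem~\ref{th:ito} requires $N\ge3$, as noted in the proof. It shows that every cubature formula of degree $2N$ integrates all $1$-Lipschitz functionals on $L^2$ with error $O((\log N)^{3/2}N^{-1/2})$. The proof uses Gaussian moment growth. It does not cover jump-diffusions with an unbounded number of jumps, to which our results apply only on balls of bounded $p$-variation.
\end{remark}

\end{document}
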